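\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\title{\bf A midpoint proof of the Sobolev estimate\\
for optimal transport maps on Gaussian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\Id{\textup{Id}}
\def\Ent{\textup{Ent}}
\def\Tr{\textup{Tr}}
\def\loc{\textup{loc}}
\def\fin{\hfill$\square$}
\newcommand{\ee}{\varepsilon}
\newcommand{\ra}{\rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dimension free Sobolev inequality of Fang and Nolot for optimal
transport maps. Averaging two translates of the map bounds its increments by a Hellinger distance,
and Fatou's lemma turns this into a bound on its derivative. The proof uses no regularity theory
for the Monge-Amp\`ere equation and no approximation of the measures. The densities need not be
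bounded.
\end{abstract}

\vskip 6mm

Consider two probability measures $f\,dx$ and $e^{-Q}dx$ on $\R^d$ with finite second moments, and
the optimal transport map $T=\nabla\Phi$ from the first to the second. If $\nabla^2Q\geq K\,\Id$
with $K>0$, a theorem of Kolesnikov \cite{Kolesnikov} states that
\begin{equation}\label{0.1}
K\int_{\R^d}\|\nabla^2\Phi\|_{HS}^2\,f\,dx\leq 4\int_{\R^d}|\nabla\sqrt f|^2\,dx,
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm. When the reference measure is the standard
Gaussian measure $\gamma$, the useful quantity is the Hessian of $\varphi=\Phi-\frac12|x|^2$, which
can stay bounded in this norm as $d$ grows. It was estimated in \cite{Kolesnikov} under two-sided
bounds on $\nabla^2Q$, and in \cite{Kolesnikov,BK} for the target $\gamma$. Fang and Nolot
\cite[Theorem 0.1]{FN} showed that the upper bound on $\nabla^2Q$ can be dispensed with. We prove
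their theorem in the following form, where $\Ent_\gamma(e^{-V})=-\int Ve^{-V}d\gamma$.

\begin{theorem}\label{thA}
Let $\mu=e^{-V}\gamma$ and $\nu=e^{-W}\gamma$ be probability measures on $\R^d$, with
$e^{-V/2}\in W^{1,2}_\loc$, $W\in W^{2,1}_\loc$ and $\nabla^2W\geq-c\,\Id$ for some $c\in[0,1[$.
Assume that $\int|\nabla V|^2d\mu$ and $\int\|\nabla^2W\|_{HS}^2\,d\nu$ are finite. Then the optimal
transport map $x\mapsto x+\nabla\varphi(x)$ from $\mu$ to $\nu$ satisfies
$\nabla\varphi\in\D_1^2(\mu)$ and
\begin{equation}\label{0.2}
\begin{split}
&\int_{\R^d}|\nabla V|^2d\mu-\int_{\R^d}|\nabla W|^2d\nu
+\frac2{1-c}\int_{\R^d}\|\nabla^2W\|_{HS}^2\,d\nu\\
&\qquad\geq2\Ent_\gamma(e^{-V})-2\Ent_\gamma(e^{-W})
+\frac{1-c}2\int_{\R^d}\|\nabla^2\varphi\|_{HS}^2\,d\mu,
\end{split}
\end{equation}
every term being finite.
\end{theorem}

The weighted Sobolev space $\D_1^2(\mu)$ is recalled in section 1. The hypotheses hold in the most
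general case treated in \cite[Theorem 2.8]{FN}, namely $V\in\D_1^2(\gamma)$ and $W\in\D_2^2(\gamma)$
with $e^{-V}$ and $e^{-W}$ bounded. Here the densities may be unbounded and $e^{-V}$ may vanish.

\vskip 2mm
The proof in \cite{FN} starts from smooth data, for which $\Phi$ is smooth by Caffarelli's theory,
and differentiates an entropy identity twice. It then reaches Sobolev data by two successive
approximations, each with its own convergence argument. Kolesnikov gives two proofs of
\eqref{0.1}. One differentiates the Monge-Amp\`ere equation twice. The other
\cite[section 4]{Kolesnikov} is the closest to the present one: it bounds $T(\cdot+h)-T$ by the
relative entropy between $f$ and its translate. That proof avoids regularity theory, but it needs a
lemma on the distributional divergence of a composition of two monotone maps, and it still
approximates the density. The variational method of \"Ust\"unel \cite{Ustunel} also goes through
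smooth potentials.

We keep Kolesnikov's idea of comparing translates, and replace the relative entropy by the Hellinger
distance. The entropy between $f$ and its translates can be infinite even when the Fisher information
is finite. The Hellinger distance is always controlled by the Fisher information, so that nothing has
to be regularized. Moreover, it is produced by a single change of variables, under the average of two
translates of $T$.

Averaging two optimal maps is the device of McCann \cite{McCann} and Barthe \cite{Barthe} for the
Pr\'ekopa-Leindler inequality; see \cite[Theorem 13.1]{GL}. Exploiting the strong convexity of a
potential in that inequality goes back to Maurey \cite{Maurey} and Bobkov and Ledoux \cite{BL}, and
Gozlan and Sylvestre \cite{GS} have used it, together with entropic regularization, to bound moduli
of continuity of $T$. The final algebra, in section 3, is a shortened form of that in
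\cite{Kolesnikov,FN}. The contribution of this note is the increment bound of Theorem \ref{th2.1}
and the direct passage from it to \eqref{0.2}.

\vskip 2mm
Section 1 fixes notation and states the classical facts on convex functions that we use. Section 2
estimates the increments of $T$, then its derivative. Section 3 deduces Theorem \ref{thA}. Two
elementary integrations by parts are placed in the appendix.

\section{Optimal transport maps on $\R^d$}

The hypotheses of Theorem \ref{thA} are in force throughout, and integrals are over $\R^d$ unless
otherwise indicated. As usual, $\nabla V$ means $-2e^{V/2}\nabla e^{-V/2}$ on $\{V<+\infty\}$, and
$0$ elsewhere. Write
\begin{equation*}
\mu=f\,dx,\quad u=\sqrt f,\qquad \nu=g\,dx,\quad g=e^{-Q},\qquad K=1-c,
\end{equation*}
so that $Q=W+\frac12|x|^2+\frac d2\log2\pi$. We take the version of $Q$ for which $Q-\frac K2|x|^2$
is convex. Then $\nu$ has moments of all orders, $W\in L^1(\nu)$, and
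\begin{equation}\label{1.1}
R(y,z):=\frac{Q(y)+Q(z)}2-Q\Bigl(\frac{y+z}2\Bigr)\geq\frac K8|y-z|^2.
\end{equation}
By Lemma \ref{th4.1}, $u\in W^{1,2}(\R^d)$ and $\mu$ has a finite second moment.

\vskip 2mm
We use three classical facts. In the first two, $\Psi$ is a finite convex function on an open convex
set $O\subset\R^d$.

\vskip 2mm
(a) {\it Alexandrov's theorem} \cite[Theorem 14.25]{Villani2}. For almost every $x\in O$ there is a
symmetric matrix $\nabla^2\Psi(x)\geq0$ such that, as $z\ra0$,
\begin{align*}
\Psi(x+z)&=\Psi(x)+\langle\nabla\Psi(x),z\rangle+\tfrac12\langle\nabla^2\Psi(x)z,z\rangle+o(|z|^2),\\
\nabla\Psi(x+z)&=\nabla\Psi(x)+\nabla^2\Psi(x)z+o(|z|),
\end{align*}
the second expansion being along points of differentiability. If $\Psi\in W^{2,1}_\loc$, this matrix
equals the weak Hessian almost everywhere.

\vskip 2mm
(b) {\it Change of variables} \cite[section 4]{McCann}. For every Borel function $F\geq0$,
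\begin{equation}\label{1.2}
\int_OF(\nabla\Psi)\det\nabla^2\Psi\,dx\leq\int F\,dy.
\end{equation}
This is the area formula, $\nabla\Psi$ being injective on the set where $\det\nabla^2\Psi>0$.

\vskip 2mm
(c) {\it Theorems of Brenier and McCann} (\cite{Brenier}, \cite[Theorem 4.4]{McCann}; see
\cite[Theorems 2.12 and 4.8]{Villani1}). The optimal map from $\mu$ to $\nu$ is $T=\nabla\Phi$, where
$\Phi$ is convex and finite on an open convex set $\Omega$ with $\mu(\Omega)=1$. Its Hessian
$A=\nabla^2\Phi$, in the sense of (a), satisfies
\begin{equation}\label{1.3}
f=g(T)\det A\qquad\mu\hbox{-a.e.}
\end{equation}

We set $T=0$ and $A=0$ outside $\Omega$. Since $T$ sends $\mu$ to the absolutely continuous measure
$\nu$, the expansion (a) of $Q$ is valid at $T(x)$ for $\mu$-almost every $x$. We put
\begin{equation*}
B=(\nabla^2Q)(T)=\Id+(\nabla^2W)(T)\geq K\,\Id.
\end{equation*}

Finally, a scalar or vector valued function $F\in L^2(\mu)$ belongs to $\D_1^2(\mu)$ if for each
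$a\in\R^d$ there is $\partial_aF\in L^2(\mu)$ such that
\begin{equation}\label{1.4}
\int\xi\,\partial_aF\,d\mu=-\int F\,\partial_a(\xi f)\,dx,\qquad\xi\in C_c^\infty(\R^d).
\end{equation}
This is the definition of \cite[section 2]{BK}. As $\mu$ has finite Fisher information, it gives the
same space as the completion of smooth functions used in \cite{FN}; see
\cite[Theorem 2.6.11]{Bogachev}. That equivalence plays no part in the proofs.

\section{Variation of the optimal map under translations}

\subsection{Estimate of the increments}

For $h\in\R^d$ and a function $F$ on $\R^d$, write $F_\pm(x)=F(x\pm h)$.

\begin{theorem}\label{th2.1}
For every $h\in\R^d$,
\begin{equation}\label{2.1}
\int R(T_+,T_-)\,u_+u_-\,dx\leq\frac12\int(u_+-u_-)^2dx\leq2\int(\partial_hu)^2dx.
\end{equation}
\end{theorem}

\noindent{\bf Proof.} The function $\Psi=\frac12(\Phi_++\Phi_-)$ is convex on
$O=(\Omega-h)\cap(\Omega+h)$. Almost every point of $\{u_+u_->0\}$ lies in $O$ and is such that
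\eqref{1.3} holds at both $x+h$ and $x-h$. The definition of $R$ and the concavity of $\log\det$
give, almost everywhere on this set,
\begin{equation*}
g(\nabla\Psi)=e^{R(T_+,T_-)}\sqrt{g(T_+)g(T_-)},\qquad
\det\nabla^2\Psi\geq\sqrt{\det A_+\det A_-}.
\end{equation*}
Multiplying, and using \eqref{1.3} and $e^t\geq1+t$, we find
\begin{equation*}
g(\nabla\Psi)\det\nabla^2\Psi\geq\bigl(1+R(T_+,T_-)\bigr)\,u_+u_-.
\end{equation*}
By \eqref{1.2}, the left hand side has integral at most $1$. Hence
\begin{equation*}
\int R(T_+,T_-)\,u_+u_-\,dx\leq1-\int u_+u_-\,dx=\frac12\int(u_+-u_-)^2dx.
\end{equation*}
The second inequality in \eqref{2.1} follows from
$u_+-u_-=\int_{-1}^1\partial_hu(\cdot+th)\,dt$. \fin

\subsection{Passage to derivatives}

Fix $a\in\R^d$ and take $h=\ee_na$, where $\ee_n\downarrow0$ is chosen so that $u_\pm\ra u$ almost
everywhere. By (a), and because $\partial\Omega$ is negligible,
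\begin{equation}\label{2.2}
T_\pm=T\pm\ee_nAa+o(\ee_n)\qquad\hbox{a.e.}
\end{equation}

The next inequality was obtained for smooth data in \cite[sections 2 and 3]{Kolesnikov}.

\begin{theorem}\label{th2.2}
We have
\begin{equation}\label{2.3}
\int\Tr(ABA)\,d\mu\leq4\int|\nabla u|^2dx.
\end{equation}
In particular $A\in L^2(\mu)$.
\end{theorem}

\noindent{\bf Proof.} Insert into $R(T_+,T_-)$ the second order expansion of $Q$ at $T(x)$. The
constant and linear terms cancel, so by \eqref{2.2}, $\mu$-almost everywhere,
\begin{equation*}
R(T_+,T_-)=\frac18\langle B(T_+-T_-),T_+-T_-\rangle+o(\ee_n^2)
=\frac{\ee_n^2}2\langle BAa,Aa\rangle+o(\ee_n^2).
\end{equation*}
Divide \eqref{2.1} by $\ee_n^2$. Since $R\geq0$, Fatou's lemma yields
\begin{equation*}
\int\langle BAa,Aa\rangle\,d\mu\leq4\int(\partial_au)^2dx.
\end{equation*}
Summing over an orthonormal basis gives \eqref{2.3}, and $\Tr(ABA)\geq K\|A\|_{HS}^2$. \fin

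\vskip 2mm
The same increment bound shows that the pointwise Hessian $A$ is a Sobolev derivative.

\begin{theorem}\label{th2.3}
The map $T$ belongs to $\D_1^2(\mu)$, and $\partial_aT=Aa$.
\end{theorem}

\noindent{\bf Proof.} By \eqref{1.1} and \eqref{2.1}, the sequence
\begin{equation*}
Z_n=\frac{T_+-T_-}{2\ee_n}\sqrt{u_+u_-}
\end{equation*}
is bounded in $L^2(dx)$. By \eqref{2.2} it converges to $uAa$ almost everywhere, hence weakly in
$L^2(dx)$. Also $\sqrt{u_+u_-}\ra u$ in $L^2(dx)$, because it lies between $u_+$ and $u_-$. For
$\xi\in C_c^\infty(\R^d)$, translating the variable in each of the two terms of $Z_n$ gives
\begin{equation*}
\int\xi Z_n\sqrt{u_+u_-}\,dx
=\int(Tu)(x)\,\frac{\xi(x-h)u(x-2h)-\xi(x+h)u(x+2h)}{2\ee_n}\,dx.
\end{equation*}
The left hand side tends to $\int\xi Aa\,d\mu$. On the right, $Tu\in L^2(dx)$ since $\nu$ has a finite
second moment, and the quotient tends to $-(u\,\partial_a\xi+2\xi\,\partial_au)$ in $L^2(dx)$. The
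limit is therefore $-\int T\,\partial_a(\xi f)\,dx$, which proves \eqref{1.4}. \fin

\section{The inequality for the Gaussian reference measure}

\noindent{\bf Proof of Theorem \ref{thA}.} By Theorem \ref{th2.3}, $\nabla\varphi=T-x$ belongs to
$\D_1^2(\mu)$, with derivative $E:=\nabla^2\varphi=A-\Id$. Set
\begin{equation*}
m=\int|x|^2d\mu-\int|x|^2d\nu.
\end{equation*}
Lemma \ref{th4.2} gives $4\int|\nabla\sqrt g|^2dx\leq\int\Tr B\,d\mu<+\infty$. Applying Lemma
\ref{th4.1} to $\mu$ and to $\nu$, we see that $\int|\nabla W|^2d\nu$ is finite and, by \eqref{2.3},
that
\begin{equation}\label{3.1}
\int|\nabla V|^2d\mu-\int|\nabla W|^2d\nu\geq m+\int\bigl[\Tr(ABA)-\Tr B\bigr]\,d\mu.
\end{equation}

Next take logarithms in \eqref{1.3}. Since $\log\det A\leq\Tr E$,
\begin{equation*}
-V\leq-W(T)+\tfrac12|x|^2-\tfrac12|T|^2+\Tr E\qquad\mu\hbox{-a.e.}
\end{equation*}
The right hand side is $\mu$-integrable and $-Ve^{-V}\geq-1/e$. So $\Ent_\gamma(e^{-V})$ is finite,
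and
\begin{equation}\label{3.2}
2\Ent_\gamma(e^{-V})-2\Ent_\gamma(e^{-W})\leq m+2\int\Tr E\,d\mu.
\end{equation}

Subtract \eqref{3.2} from \eqref{3.1}. The term $m$ cancels, and the remaining integrand is
\begin{equation*}
\begin{split}
\Tr(ABA)-\Tr B-2\,\Tr E&=\Tr(EBE)+2\langle B-\Id,E\rangle_{HS}\\
&\geq\frac K2\|E\|_{HS}^2-\frac2K\|B-\Id\|_{HS}^2,
\end{split}
\end{equation*}
by $B\geq K\,\Id$ and Young's inequality. As
$\int\|B-\Id\|_{HS}^2\,d\mu=\int\|\nabla^2W\|_{HS}^2\,d\nu$ and $K=1-c$, this is \eqref{0.2}. \fin

\vskip 2mm
\noindent{\bf Remark:} The integrability of $\varphi$ itself, under the additional hypotheses of
\cite{FN}, follows at once. Suppose that $V$ is finite and $e^{-V}$ is bounded. Then $\Omega=\R^d$,
and the convex function $\Phi$ lies between an affine function and $\Phi(0)+\langle x,T(x)\rangle$.
Hence $|\varphi|\leq C(1+|x|^2+|T|^2)$, and $\varphi\in L^2(\mu)$. Together with
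$\nabla\varphi\in\D_1^2(\mu)$, this is the regularity established in the proof of
\cite[Theorem 2.8]{FN}. (The statement there names the unweighted space $\D_2^2(\R^d,\gamma)$, but
its proof concerns the weighted one, as does our claim.) If $e^{-V}$ is also bounded below by a
positive constant, the bound on $Z_n$ gives $T\in W^{1,2}_\loc$, and so
$\varphi\in\D_2^2(\R^d,\gamma)$, as in \cite[Theorem 2.7]{FN}.

\section{Appendix}

Both lemmas are standard; the first is the usual passage between the Gaussian and Euclidean Fisher
informations (see \cite{Carlen}). We include proofs to show that no further integrability is
needed. Let $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty(\R^d)$, $0\leq\chi\leq1$ and $\chi=1$
near $0$.

\begin{lemma}\label{th4.1}
Let $\rho=e^{-U}\gamma=w^2dx$ be a probability measure, with $w\geq0$ and $w\in W^{1,2}_\loc$. Then,
in $[0,+\infty]$,
\begin{equation}\label{4.1}
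\int|\nabla U|^2d\rho+2d=4\int|\nabla w|^2dx+\int|x|^2d\rho.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We have $-w\nabla U=2\nabla w+xw$. Thus the left hand side is finite if the
right hand side is, and we may assume that $w\nabla U\in L^2(dx)$. For $v=\chi_nw$, expanding the
square and integrating the cross term by parts gives
\begin{equation*}
\int|2\nabla v+xv|^2dx+2d\int v^2dx=4\int|\nabla v|^2dx+\int|x|^2v^2dx.
\end{equation*}
Since $2\nabla v+xv=-\chi_nw\nabla U+2w\nabla\chi_n$, the left hand side tends to that of
\eqref{4.1}. By Fatou's lemma, $\nabla w$ and $xw$ are in $L^2(dx)$, and then the right hand side
tends to that of \eqref{4.1}. \fin

\begin{lemma}\label{th4.2}
Let $\nu=e^{-Q}dx$ be a probability measure, with $Q\in W^{2,1}_\loc$ convex. Then
\begin{equation*}
4\int|\nabla e^{-Q/2}|^2dx=\int|\nabla Q|^2d\nu\leq\int\Delta Q\,d\nu.
\end{equation*}
\end{lemma}

\noindent{\bf Proof.} The function $Q$ is locally Lipschitz, so the equality is the chain rule and
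$Y_n=\|\chi_n\nabla Q\|_{L^2(\nu)}$ is finite. Testing $\Delta Q\geq0$ against $\chi_n^2e^{-Q}$, we get
\begin{equation*}
Y_n^2=\int\chi_n^2\,\Delta Q\,d\nu+2\int\chi_n\langle\nabla\chi_n,\nabla Q\rangle\,d\nu
\leq\int\Delta Q\,d\nu+\frac2n\|\nabla\chi\|_\infty Y_n.
\end{equation*}
Hence $\limsup_nY_n^2\leq\int\Delta Q\,d\nu$, and Fatou's lemma concludes the proof. \fin

\end{document}
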